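# Spanning trees with optimal scaling distortion, in expectation and in every sample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abraham, Bartal and Neiman proved that every weighted graph has a spanning tree with scaling distortion $O(1/\sqrt\varepsilon)$, and a distribution over spanning trees with expected scaling distortion $\tilde O(\log^2(1/\varepsilon))$. We improve the second bound to the optimal $O(\log(1/\varepsilon))$. Moreover, every tree in our distribution satisfies the first bound. The result contains the recent $O(\log n)$ bound for low-stretch spanning trees. It also shows that, for any distribution on pairs of vertices, some spanning tree has average stretch $O(1+I)$, where $I$ is the mutual information between the two endpoints.

## 1. Introduction

Let $G=(V,E,\ell)$ be a connected simple graph with $n\ge2$ vertices, positive edge lengths and shortest-path metric $d$. The *stretch* of a pair $u\ne v$ in a spanning tree $T$ is $\operatorname{str}_T(u,v)=d_T(u,v)/d(u,v)$.

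A tree has *scaling distortion* $\alpha$ if, for every $\varepsilon\in(0,1)$, all but an $\varepsilon$ fraction of the pairs have stretch at most $\alpha(\varepsilon)$. A random tree has *expected scaling distortion* $\alpha$ if the same holds with the expected stretch of each pair in place of its stretch.

### Previous results

Abraham, Bartal and Neiman [ABN] proved two theorems on spanning trees:

- There is a spanning tree with scaling distortion $O(1/\sqrt\varepsilon)$, and hence constant average stretch. This is tight.
- There is a random spanning tree with expected scaling distortion $\tilde O(\log^2(1/\varepsilon))$.

To our knowledge, the second bound has remained the best one that depends on $\varepsilon$ alone. The optimal $O(\log(1/\varepsilon))$ was known only for trees that need not be subgraphs [ABC+]. Bartal, Filtser and Neiman [BFN] obtained trees of nearly minimum weight, at the price of further logarithmic factors in both bounds. We do not consider weight here.

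The expected stretch of the worst pair was studied in [AKPW, EEST, ABN08] and reduced to $O(\log n\log\log n)$ in [AN]. Recently Hajiaghayi [H] proved the optimal bound $O(\log n)$. That guarantee is the same for all pairs, so it implies neither theorem of [ABN].

### New results

Write $\Lambda(\varepsilon)=1+\ln(1/\varepsilon)$. Given a probability measure $\mu$ on $V$, let
$$\varepsilon_{uv}=\mu\{w: d(u,w)\le d(u,v)\}.$$

**Theorem 1.** There is an absolute constant $C$ such that, for every $G$ and $\mu$, some distribution over spanning trees $T$ of $G$ has all the following properties.

- **(a)** For all $u\neq v$: $\ \mathbb E\operatorname{str}_T(u,v)\le C\Lambda(\varepsilon_{uv})$.
- **(b)** For every $T$ in the support and every $K>0$: $\ (\mu\times\mu)\{(u,v):u\ne v,\ \operatorname{str}_T(u,v)>K\}\le C/K^2$.
- **(c)** For every $T$ in the support and all $u\ne v$: $\ \operatorname{str}_T(u,v)\le C/\varepsilon_{uv}$.
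- **(d)** For all $u\in V$, $\varepsilon\in(0,1]$ and $K>0$, the probability that some $v\neq u$ with $\varepsilon_{uv}\ge\varepsilon$ has $\operatorname{str}_T(u,v)>K$ is at most $C\Lambda(\varepsilon)/K$.

Parts (a) and (d) are new, as is their compatibility with (b) and (c). Taken alone, (b) for uniform $\mu$ is the first theorem above, and (c) is essentially the prioritized spanning tree of Elkin and Neiman [EN].

**Corollary 2.**

1. Every graph has a random spanning tree with expected scaling distortion $O(\log(2/\varepsilon))$ such that every tree in the support has scaling distortion $O(1/\sqrt\varepsilon)$. Both bounds are optimal.
2. For every ordering $v_1,\dots,v_n$ of $V$, there is a random spanning tree in which every pair containing $v_j$ has expected stretch $O(\log 2j)$.
3. Let $\pi$ be a distribution on ordered pairs of distinct vertices, and let $I$ be the mutual information of its coordinates. Some spanning tree has $\mathbb E_\pi \operatorname{str}_T=O(1+I)$.
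4. There are $\lfloor\log_2n\rfloor+1$ spanning trees such that each vertex has, in one of them, stretch $O(\log n)$ to all other vertices.

Item 2 was known for non-spanning trees [EFN]. Item 3 interpolates between the constant average stretch of [ABN], since $I\le\ln 2$ for uniform pairs, and the bound of [H], since always $I\le\ln n$. In item 4, the previous stretch for $O(\log n)$ trees was $O(\log n\log\log n)$ [ACEFN]. The recent covers of [ES] avoid the $\log\log n$ factor, but a vertex's tree there depends on the distance scale.

### Method and credit

We use the petals and halved paths of Abraham and Neiman [AN], truncated geometric radii as in Bartal [B], and the telescoping of local growth rates [FRT, ABN]. As in [H], all vertices compete to be petal centres at their own scales, and truncation errors are charged to the masses of disjoint balls. The analysis in [H] bounds a weighted sum over edges. Two further ingredients give Theorem 1.

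First, we choose the centre that minimizes a *local* growth rate divided by the *square* of its distance to the root. Each vertex then pays only in proportion to its own progress towards becoming a root. This gives a bound for each vertex separately.

Second, we deform each petal so that it cuts no unusually dense ball. This lengthens paths slightly, and the loss is absorbed by the decrease in mass of the two sides. Our final choice of radius is a maximal-function version of the interval deletion in [ABN].

The only external result used in the proof of Theorem 1 is the Hardy–Littlewood inequality. It states that, for a finite measure $\nu$ on $\mathbb R$ and $\lambda>0$, the set of $r$ such that $\nu[r-s,r+s]>2\lambda s$ for some $s>0$ has Lebesgue measure at most $3\nu(\mathbb R)/\lambda$.

## 2. The construction

Averaging $\mu$ with the uniform measure changes only $C$, so assume that every vertex has positive mass. For $Y\subseteq V$, let $d_Y$ be the metric of $G[Y]$ with lengths $\ell$, and let $B_Y(u,s)$ denote its closed balls.

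We write $A\lesssim B$ if $A$ is at most an absolute constant times $B$. We often use that $\tau^{p}\Lambda(\tau)^q\lesssim1$ on $(0,1]$ for fixed $p,q>0$. Put
$$c=10^{-3},\qquad \gamma=c/64 .$$
A large absolute constant $M$ is fixed in Lemma 3.

### Instances and rounds

An *instance* $(X,P)$ consists of a set $X\subseteq V$ with $G[X]$ connected, and a shortest path $P$ of $G[X]$. The first vertex $x$ of $P$ is the *root*.

Let $\ell_P$ equal $\ell/2$ on the edges of $P$ and $\ell$ elsewhere. Let $D(v)$ be the $\ell_P$-distance from $x$ to $v$ in $G[X]$. Then $d_X(x,v)\le2D(v)$, with equality on $P$. So we can fix an $\ell_P$-shortest-path tree $S$ of $G[X]$, rooted at $x$, that contains $P$.

The *excess* of a walk $Q$ from $p$ to $v$ in $G[X]$ is
$$\kappa(Q)=\ell_P(Q)+D(p)-D(v).$$
Excess is additive and satisfies $0\le\kappa(Q)\le2\ell(Q)$. It vanishes on paths of $S$ directed away from $x$.

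The algorithm starts with the instance $(V,\{x\})$ for an arbitrary $x$. A *round* processes one instance. It sets $Y=X$ and performs *steps* until $Y=\{x\}$. Each step removes a *petal* $W$ from $Y$, adds to $T$ one edge from $W$ to $Y\setminus W$, and creates an instance on $W$ for a later round.

The objects $\ell_P$, $D$ and $S$ stay fixed during a round. The set $Y$ will always contain $x$ and all $S$-ancestors of its vertices.

### One step

**1. The target.** For $v\in Y\setminus\{x\}$, call $B_Y(v,cD(v))$ the *core* of $v$, and let $\beta(v)$ be its mass. Define
$$m(v)=\mu\{w\in X:D(w)\le12D(v)\},\qquad L(v)=1+\ln\frac{m(v)}{\beta(v)}.$$
Note that $\beta(v)\le m(v)\le1$, and that $m(v)$ is fixed during the round. Choose $t\in Y\setminus\{x\}$ minimizing $L(t)/D(t)^2$, and put
$$\delta=D(t),\qquad k=\lceil3L(t)\rceil,\qquad b=\frac{\gamma\delta}{12k}\le\frac{\gamma\delta}{36}.$$
For all $v\in Y\setminus\{x\}$ we have
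$$L(t)\,(D(v)/\delta)^2\le L(v)\le\Lambda(\beta(v)).\tag{1}$$
Consequently,
$$D(v)/b\lesssim\Lambda(\beta(v))\quad\text{whenever } D(v)\ge\delta/4.\tag{2}$$

**2. The petal function.** Let $\Pi$ be the path of $S$ from $x$ to $t$, and let $q$ be its last vertex on $P$.

- If $D(q)\ge\delta/2$, the step has *type A*, and we set $z=\delta/2$.
- Otherwise it has *type B*, and we set $z=\delta$.

For $p\in\Pi$, put $\sigma(p)=\max\{0,(z-D(p))/2\}$. For $v\in Y$, let
$$f(v)=\min\{\sigma(p)+\kappa(Q):\ p\in\Pi,\ Q\text{ a walk from $p$ to $v$ in }G[Y]\}.$$
Then $f(t)=0$, and $f$ is $2$-Lipschitz for $d_Y$.

We record a calculation. Let $r,\xi\ge0$ and $a=z-2r$. Suppose a walk $Q$ from $p\in\Pi$ to $v$ satisfies $\sigma(p)\le r$ and $\sigma(p)+\kappa(Q)\le r+\xi$. Since $\sigma(p)\ge r-(D(p)-a)/2$, we get
$$D(p)\ge a\qquad\text{and}\qquad \frac{D(p)-a}2+\ell_P(Q)\le D(v)-a+\xi.\tag{3}$$
In particular,
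$$f(v)\le13c\delta\quad\Longrightarrow\quad D(v)\ge z-26c\delta\ge\delta/3.\tag{4}$$

**3. A random block.** Call $v$ *heavy* if $\beta(v)>m(v)/2$. By (1) and (4), a heavy vertex with $f(v)\le13c\delta$ has $\delta/3\le D(v)\le2\delta$. Its core therefore lies in $\{w\in X:D(w)\le3\delta\}$ and carries more than half the mass of that set.

Any two such cores intersect. So the $f$-values of two such vertices differ by at most $8c\delta$. We can therefore choose $\rho\in\{2c\delta,12c\delta\}$ such that no heavy vertex has its $f$-value in $[\rho,\rho+c\delta]$.

Put $r_i=\rho+ib$. Draw $J\in\{1,\dots,k\}$ with $\Pr[J\ge i]=2^{1-i}$ for $1\le i\le k$. Set $\bar r=r_J+3b$ and $\bar a=z-2\bar r$. Define the *shell* $H$ and the *neck* $N$ by
$$H=\{v\in Y: r_J-b\le f(v)\le\bar r\},\qquad N=\{v\in Y:f(v)\le\bar r,\ D(v)\le\bar a+2\gamma\delta\}.$$
We have $[r_J-b,\bar r]\subseteq[\rho,\rho+c\delta]$. Thus $\bar a\ge\delta/3$, no vertex of $H$ is heavy, and $D\ge\delta/3$ on $H\cup N$.

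The neck is small. Let $p_0$ be the first vertex of $\Pi$ with $D(p_0)\ge\bar a$. By (3), applied with $\bar r$ and $\xi=0$, each $v\in N$ is joined to $p_0$ in $G[Y]$ by a walk of $\ell_P$-length at most $2(D(v)-\bar a)\le4\gamma\delta$. So $N$ has $d_Y$-diameter at most $16\gamma\delta=c\delta/4$. Hence
$$\mu(N)\le\beta(u)\quad\text{for every }u\in N.\tag{5}$$

**4. Dense balls.** Consider the balls $B_Y(u,s)$ for which $s>0$ is the $d_Y$-distance from $u$ to some vertex. Call such a ball *dense* if
$$D(u)\ge\bar a+\gamma\delta,\qquad s\le cD(u),\qquad \mu(B_Y(u,s))\ge M\beta(u)^{1/4}\frac{s}{D(u)}.$$
Scan the dense balls in nonincreasing order of radius, and keep each one that is disjoint from those already kept. Every dense ball then lies in the *enlargement* $B_Y(u,3s)$ of some kept ball $B_Y(u,s)$.

Define $g$ like $f$, except that a walk may also *jump*, at zero cost, between any two vertices of one enlargement. Ordinary edges still cost their excess. Then $g\le f$, the function $g$ is $2$-Lipschitz for $d_Y$, and $g$ is constant on each enlargement.

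**5. The radius.** Define two measures on $\mathbb R$ by
$$\nu_1(U)=\sum_{u\in N:\ g(u)\in U}\mu(u),\qquad \nu_2(U)=\sum_{u\in H:\ g(u)\in U}\mu(u)\beta(u)^{1/8}.$$
Call $r\in[r_J,r_J+b]$ *good* if
$$\nu_i[r-s,r+s]\le24\,\nu_i(\mathbb R)\,s/b\quad\text{for all }s>0\text{ and }i=1,2.\tag{6}$$
By the Hardy–Littlewood inequality, the good radii have Lebesgue measure at least $b/2$. Draw $r$ uniformly from them. Given the past and $J$, the density of $r$ is at most $2/b$.

**6. The cut.** Let $W=\{v\in Y:g(v)\le r\}$. Let $y$ be the first vertex of $\Pi$ in $W$, and let $y^-$ be its predecessor on $\Pi$. Add $y^-y$ to $T$ and remove $W$ from $Y$. Create the instance $(W,P')$ with root $y$, where $P'=P\cap W$ in type A and $P'=\Pi[y,t]$ in type B.

## 3. Geometry

We show that the construction is well defined and approximately preserves distances to roots. Throughout, $Y$ denotes the set before the cut. Put
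$$a=z-2r\ge\delta/3,\qquad \eta=b\sqrt{\mu(Y)}\le b.$$

**Lemma 3.** If $M$ is a sufficiently large absolute constant, then for every $v\in W$ there are $p\in\Pi$, a walk $Q$ from $p$ to $v$ in $G[W]$, and $\xi\in\{0,\eta\}$ such that
$$\sigma(p)\le r,\qquad\sigma(p)+\kappa(Q)\le r+\xi.$$
Moreover, if $\xi=\eta$ then $D(v)\ge a+10b$.

*Proof.* A dense ball $B=B_Y(u,s)$ lies in the core of $u$. Hence
$$s\le\frac{\mu(B)}{\beta(u)}\varphi(u)\le\varphi(u),\qquad\text{where }\ \varphi(u)=\frac{D(u)\beta(u)^{3/4}}M.\tag{7}$$
We have $\beta(u)^{1/2}\le\sqrt{\mu(Y)}$. By (1), also $\beta(u)^{1/4}\lesssim\Lambda(\beta(u))^{-2}\le L(t)^{-1}(\delta/D(u))^4$. Therefore
$$\varphi(u)\le\frac{C_1\eta}{M}\Big(\frac\delta{D(u)}\Big)^3,\tag{8}$$
where $C_1$ is an absolute constant independent of $M$. Choose $M$ so that
$$\frac{12C_1}M\sum_{h=0}^\infty\max\{1/3,h\gamma\}^{-3}\le1.$$
Since $D(u)\ge\delta/3$, every dense ball then has $12s\le\eta$.

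Take a walk with jumps that attains $g(v)$ and uses the fewest moves. Let $p$ be its first vertex, so that $\sigma(p)\le r$. All vertices of this walk lie in $W$. It jumps at most once within each enlargement, since two such jumps could be shortcut. If it has no jumps, we are done with $\xi=0$.

Otherwise let $B_i=B_Y(u_i,s_i)$, for $i=1,2,\dots$, be the distinct kept balls whose enlargements it uses, in order. Replace the $i$-th jump by two shortest paths that meet at $u_i$. These paths stay in the enlargement, and hence in $W$. They have total length at most $6s_i$ and excess at most $12s_i$. Call the resulting walk $Q$.

We prove by induction on $j$ that $12(s_1+\dots+s_j)\le\eta$. Assume this for $j-1$. For $i\le j$, the part of $Q$ up to the designated visit to $u_i$ has excess at most $r+2\eta\le a\le D(p)$. So its $\ell_P$-length $\lambda_i$ is at most $D(u_i)$.

Group the indices $i\le j$ by the value $h=\lfloor\lambda_i/(\gamma\delta)\rfloor$. Within a group, the centres are at mutual $d_Y$-distance at most $2\gamma\delta$, and the radii are at most $\gamma\delta$. So every ball of the group lies in the core of every centre of the group. The balls are disjoint, so $\sum\mu(B_i)/\beta(u_i)\le1$ over the group.

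By (7), the sum of the radii in the group is at most the largest $\varphi(u_i)$ in it. In group $h$ we have $D(u_i)/\delta\ge\max\{1/3,h\gamma\}$. Summing (8) over $h$ completes the induction. Thus $\sigma(p)+\kappa(Q)\le r+\eta$.

Finally, $a\le\bar a+6b$, so $D(u_1)-a\ge\gamma\delta-6b\ge30b$. Since $Q$ visits $u_1$, we have $\ell_P(Q)\ge(D(u_1)-D(p))/2$. Now (3) gives $D(v)-a+\eta\ge15b$, which proves the last assertion. ∎

By Lemma 3 and (3),
$$D(v)\ge a\quad\text{and}\quad f(v)\le r+b\qquad\text{for all }v\in W.\tag{9}$$

**Lemma 4.** The petal $W$ contains the core of $t$ and does not contain $x$. The set $Y\setminus W$ is closed under $S$-ancestors. The pair $(W,P')$ is an instance. Its root distance $D'$ satisfies the following for $v\in W$, with $\xi$ as in Lemma 3.

- In type A, $y^-y$ is an edge of $P$, and $D'(v)\le D(v)-D(y)/2$.
- In type B, $W\cap P=\emptyset$, and $D'(v)\le D(v)-a-(D(y)-a)/2+\xi$.

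In both types, $D'(v)\le D(v)-\delta/6$.

*Proof.* On the core of $t$ we have $g\le f\le2c\delta\le r$. By (9), $x\notin W$. Edges of $S$ directed away from $x$ have zero excess, so $W$ is closed under descendants within $Y$. Fix $v\in W$, and take $p$, $Q$ and $\xi$ from Lemma 3. Then $p$ lies on $\Pi[y,t]$, and this path lies in $W$.

*Type A.* Here $\sigma(q)=0$, so $q\in W$ and $y\in P$. Thus $P'$ is the part of $P\cap Y$ from $y$ onwards. It is a shortest path, and $\ell_{P'}=\ell_P$ on $G[W]$. Hence
$$D'(v)\le D(p)-D(y)+\ell_P(Q)=D(v)-D(y)+\kappa(Q).$$
It remains to note that $\kappa(Q)\le r+\eta\le\delta/6\le D(y)/2$.

*Type B.* Here $D(p)\ge\delta-2r$. So $\Pi[q,p]$, which has no edge of $P$, has length at least $\delta/2-2r$.

Suppose that $v\in P$. The walk $\Pi[x,p]$ followed by $Q$ has $\ell$-length at least $d_X(x,v)=2D(v)$. Its $\ell_P$-length is half its $\ell$-length plus half its length off $P$, and so is at least $D(v)+\delta/4-r$. But its $\ell_P$-length equals $D(v)+\kappa(Q)\le D(v)+r+\eta$. This is a contradiction, so $W\cap P=\emptyset$.

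It follows that $\ell_P=\ell$ on $G[W]$. The path $P'$ has length $D(t)-D(y)\le d_W(y,t)$, so it is shortest. Also $D'(v)\le(D(p)-D(y))/2+\ell_P(Q)$, and (3) gives the stated bound.

The last assertion follows from $D(y)\ge a\ge\delta/3$ and $\xi\le b$. ∎

Each step splits a set into two nonempty sets and joins them by one edge. So there are $n-1$ steps. The output $T$ is a spanning tree, and it induces a tree on every set $Y$ that occurs.

**Lemma 5.** Let $A(Y)=4+\sqrt{\mu(Y)}\le5$. For every set $Y$ occurring in the round of an instance $(X,P)$, the tree $T$ contains the path $P\cap Y$, and
$$d_T(x,v)\le A(Y)D(v)\quad\text{for all }v\in Y.$$

*Proof.* We use induction on $|Y|$. The case $|Y|=1$ is trivial. Otherwise, consider the step that splits $Y$. The claim about $P\cap Y$ follows from Lemma 4 and induction. The distance bound for $v\notin W$ follows by induction. So let $v\in W$.

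In type A we have $d_T(x,y)=2D(y)$. Since $A(W)\ge4$,
$$d_T(x,v)\le2D(y)+A(W)\big(D(v)-D(y)/2\big)\le A(Y)D(v).$$

In type B we have $\sigma(y^-)\ge g(y^-)>r$, so $D(y^-)<a$. Hence
$$d_T(x,y)\le A(Y\setminus W)D(y^-)+D(y)-D(y^-)\le A(Y\setminus W)\,a+D(y)-a.$$
Add $d_T(y,v)\le A(W)D'(v)$, and use Lemma 4 together with $D(y)\ge a$. This gives
$$d_T(x,v)\le A(Y\setminus W)\,a+A(W)\big(D(v)-a\big)+5\xi.$$
If $\xi=0$, we are done, since $D(v)\ge a$. If $\xi=\eta$, then both $a$ and $D(v)-a$ are at least $10b$. The first two terms then fall short of $A(Y)D(v)$ by at least
$$10b\Big(2\sqrt{\mu(Y)}-\sqrt{\mu(W)}-\sqrt{\mu(Y\setminus W)}\Big)\ge10(2-\sqrt2)\,\eta\ge5\eta.\qquad∎$$

## 4. The risk of a vertex

For $u\in V$ and $\varepsilon\in(0,1]$, define the *risk*
$$R(u,\varepsilon)=\sum_{\text{steps with }u\in H,\ \beta(u)\ge\varepsilon}\frac{D(u)}b,$$
where each term uses the quantities of its own step.

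**Lemma 6.** $\mathbb E R(u,\varepsilon)\lesssim\Lambda(\varepsilon)$.

*Proof.* Call a step *exposed* if $u\in Y$, $D(u)\ge\delta/3$, $u$ is not heavy, and $\beta(u)\ge\varepsilon$. This is determined before the random choices of the step. Only exposed steps contribute to $R(u,\varepsilon)$.

**One step.** Conditioned on the past, an exposed step satisfies
$$\Pr[u\in H]\le8\Pr[u\in W]+2^{3-k}.$$
Indeed, let $i$ be the least value of $J$ for which $u\in H$, if there is one. Then $\Pr[u\in H]\le2^{1-i}$, which suffices if $i\ge k-2$. Otherwise, the event $J\ge i+3$ has probability $2^{-2-i}$, and it implies $g(u)\le f(u)\le r_i+3b\le r$.

We have $1/b\lesssim k/\delta$ and $k\lesssim L(t)$. Also $k2^{-k}\lesssim e^{-L(t)}\le\beta(t)/m(t)$. Hence $\mathbb ER(u,\varepsilon)\lesssim\mathbb EF$, where
$$F=\sum_{\text{exposed steps}}\frac{D(u)}\delta\Big(L(t)\mathbf 1[u\in W]+\frac{\beta(t)}{m(t)}\Big).$$
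We show that $F\lesssim\Lambda(\varepsilon)$ in every execution.

**One round.** Let $X_1\supset X_2\supset\cdots$ be the instances that contain $u$ as a non-root. Let $D_j$ and $m_j$ be the values of $D(u)$ and $m(u)$ in the round of $X_j$. After the last of these rounds, put $D_{j+1}=0$.

In round $j$, exactly one step *captures* $u$, meaning that $u\in W$. Let $t_j$, $\delta_j$ and $\beta_j$ be the values of $t$, $\delta$ and $\beta(u)$ at that step. Lemma 4 gives
$$\delta_j\le6(D_j-D_{j+1}).$$
Both $D(u)$ and the set containing $u$ only decrease. So $\beta(u)$ is nonincreasing throughout the execution.

Suppose that round $j$ has an exposed step. Let $F_j$ be the contribution of this round to $F$, and let $\delta_0$ be the least $\delta$ among its exposed steps.

For an integer $h\ge0$, consider the steps of the round with $2^h\delta_0\le\delta<2^{h+1}\delta_0$. The cores of their targets are disjoint, because each is removed in its own step. These cores lie in $\{w\in X_j:D(w)\le12\cdot2^h\delta_0\}$, and this set has mass at most $m(t)$ for each of these targets. So the sum of $\beta(t)/m(t)$ over these steps is at most $1$. Summing over $h$ gives
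$$\sum_{\text{exposed steps of round }j}\frac{D_j}\delta\cdot\frac{\beta(t)}{m(t)}\le\frac{2D_j}{\delta_0}.\tag{10}$$

First suppose that $\beta_j<\varepsilon$. Then neither the capturing step nor any later step is exposed, so this case occurs at most once. By (10) and (1), $F_j\le2\sqrt{\Lambda(\varepsilon)}$.

Now suppose that $\beta_j\ge\varepsilon$. During a round, each $L(v)$ is nondecreasing and the set of candidate targets shrinks. So the minimum $L(t)/\delta^2$ is nondecreasing. With $L(t_j)$ evaluated at the capturing step, this gives $1/\delta_0^2\le L(t_j)/\delta_j^2$, and hence $1/\delta_0\le L(t_j)/\delta_j$. By (10) and (1),
$$F_j\le\frac{3D_jL(t_j)}{\delta_j}\le\frac{3\delta_j}{D_j}\Big(1+\ln\frac{m_j}{\beta_j}\Big).$$
Since $u$ was not heavy at the exposed step, $m_j/\beta_j\ge2$. Therefore
$$F_j\lesssim\frac{D_j-D_{j+1}}{D_j}\ln\frac{m_j}{\beta_j}.\tag{11}$$

**All rounds.** The sum of the right side of (11) over the rounds with $\beta_j\ge\varepsilon$ is at most
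$$\int_\varepsilon^1\ \sum_{j:\ \beta_j<\tau<m_j}\frac{D_j-D_{j+1}}{D_j}\ \frac{d\tau}\tau.$$
Fix $\tau$, and let $i$ be the first index in the inner sum. The vertices counted by $m_j$ lie in $B_{X_j}(u,26D_j)$. If $j>i$ and $26D_j\le cD_i$, this ball lies in the core of $u$ at its capture in round $i$. In that case $m_j\le\beta_i<\tau$.

So every index in the inner sum has $D_j>cD_i/26$. The numerators sum to at most $D_i$, so the inner sum is at most $26/c$. The integral is therefore at most $(26/c)\ln(1/\varepsilon)$. ∎

## 5. Proof of Theorem 1

Fix an ordered pair $u\ne v$. Put $s=d(u,v)$ and $B=B_V(u,s)$, so that $\mu(B)=\varepsilon_{uv}$.

There is a unique step at which $B\subseteq Y$ and $B$ meets both $W$ and $Y\setminus W$. Call it the *splitting step* of $(u,v)$. Shortest paths from $u$ to points of $B$ stay in $B$. So at this step $B=B_Y(u,s)$ and $d_Y(u,v)=s$.

Call the pair *wild* if $s\le\min\{cD(u),b/4\}$ at its splitting step. Otherwise call it *tame*.

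**Lemma 7.** A tame pair has $\operatorname{str}_T(u,v)\le C_2\Lambda(\varepsilon_{uv})$, for an absolute constant $C_2$. At the splitting step of a wild pair,
$$u\in H,\qquad\beta(u)\ge\varepsilon_{uv},\qquad|g(u)-r|\le2s,\qquad\operatorname{str}_T(u,v)\le\frac{11D(u)}s,\tag{12}$$
and
$$\varepsilon_{uv}\lesssim\beta(u)^{1/4}\frac s{D(u)}.\tag{13}$$

*Proof.* By Lemma 5,
$$\operatorname{str}_T(u,v)\le5(D(u)+D(v))/s\le5+10D(u)/s.$$
This is $O(1)$ if $s>cD(u)$, so assume $s\le cD(u)$. Then $B$ lies in the core of $u$, so $\varepsilon_{uv}\le\beta(u)$. Since $B$ meets $W$, (9) gives $D(u)\ge\delta/4$. If $s>b/4$, the tame bound follows from (2).

Now let the pair be wild. The ball $B$ contains a point with $g\le r$ and a point with $g>r$, so $|g(u)-r|\le2s$. In particular, $f(u)\ge g(u)\ge r_J-b$. By (9), $f\le r+b+4s\le\bar r$ on all of $B$. This proves (12).

The function $g$ is not constant on $B$, so $B$ is not dense. If $D(u)\ge\bar a+\gamma\delta$, this gives (13).

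Otherwise $B\subseteq N$. Since $|g-r|\le4s$ on $B$, inequalities (6), (5) and (2) give
$$\mu(B)\lesssim\mu(N)\frac sb\lesssim\beta(u)\Lambda(\beta(u))\frac s{D(u)}\lesssim\beta(u)^{1/4}\frac s{D(u)}.\qquad∎$$

We first prove (a), (c) and (d) for the output of the algorithm. We then obtain (b) by conditioning.

**Part (a).** At any step, given the past and $J$, the event $|g(u)-r|\le2s$ has probability at most $8s/b$. Summing over steps and using (12) and Lemma 6,
$$\mathbb E\operatorname{str}_T(u,v)\le C_2\Lambda(\varepsilon_{uv})+88\,\mathbb ER(u,\varepsilon_{uv})\lesssim\Lambda(\varepsilon_{uv}).$$

**Part (c).** For tame pairs, use $\Lambda(\varepsilon)\le1/\varepsilon$. For wild pairs, combine (12) and (13).

**Part (d).** We may assume $K\ge C_2\Lambda(\varepsilon)$, since otherwise the claim is trivial. Then any pair $(u,v)$ with $\varepsilon_{uv}\ge\varepsilon$ and stretch above $K$ is wild. By (12), its splitting step has $u\in H$, $\beta(u)\ge\varepsilon$ and
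$$|g(u)-r|\le22D(u)/K.\tag{14}$$
These conditions do not mention $v$. The probability that they hold at some step is at most $88\,\mathbb ER(u,\varepsilon)/K\lesssim\Lambda(\varepsilon)/K$.

**Part (b).** For every $u$ and every $\tau\ge0$,
$$\mu\{v:\varepsilon_{uv}\le\tau\}\le\tau,\tag{15}$$
because this set lies in the ball around $u$ through its farthest member. So the tame pairs with stretch above $K$ have $(\mu\times\mu)$-measure at most $e^{1-K/C_2}\lesssim K^{-2}$.

Next, consider the wild pairs $(u,v)$ that have stretch above $K$ and a given splitting step. Each has $u\in H$ and $d(u,v)<11D(u)/K$, and satisfies (14). For fixed $u$, apply (13) to the farthest such $v$. It shows that all such $v$ together have mass $\lesssim\beta(u)^{1/4}/K$.

Group the vertices $u\in H$ by the integer $h\ge-2$ with $2^h\le D(u)/\delta<2^{h+1}$. By (1), a vertex in group $h$ has $\beta(u)^{1/8}\lesssim1/\Lambda(\beta(u))\le4^{-h}$. By (14) and (6), the measure of the pairs under consideration is therefore
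$$\lesssim\frac1K\sum_{h\ge-2}4^{-h}\,\nu_2\Big[r-\frac{44\cdot2^h\delta}K,\ r+\frac{44\cdot2^h\delta}K\Big]\lesssim\frac1{K^2}\cdot\frac\delta b\,\nu_2(\mathbb R).$$

Recall that $\delta\le3D(u)$ for $u\in H$. Summing over steps, we obtain, simultaneously for all $K$,
$$(\mu\times\mu)\{\operatorname{str}_T>K\}\lesssim\frac{1+Z}{K^2},\qquad\text{where }\ Z=\sum_{\text{steps}}\ \sum_{u\in H}\mu(u)\beta(u)^{1/8}\frac{D(u)}b.$$
Group the terms of $Z$ according to $2^{-j}<\beta(u)\le2^{1-j}$. By Lemma 6,
$$\mathbb EZ\le\sum_u\mu(u)\sum_{j\ge1}2^{(1-j)/8}\,\mathbb ER(u,2^{-j})\le C_3$$
for an absolute constant $C_3$.

Condition the algorithm on the event $Z\le2C_3$, which has probability at least $1/2$. Now every tree in the support satisfies (b). Part (c) is unaffected, and the bounds in (a) and (d) at most double. This proves Theorem 1. ∎

## 6. Proof of Corollary 2

**1.** Let $\mu$ be uniform. By (15), at most an $\varepsilon$ fraction of the ordered pairs of distinct vertices have $\varepsilon_{uv}\le\varepsilon/2$. By (a), all other pairs have expected stretch $O(\log(2/\varepsilon))$. Part (b) with $K=\sqrt{2C/\varepsilon}$ gives the bound for each tree.

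For optimality, take a graph with $n=\Theta(\varepsilon^{-1/2})$ vertices and $\varepsilon\binom n2<1$, so that no pair may be discarded. Every spanning tree of the cycle has a pair of stretch $n-1$. Every spanning tree of the square grid has average edge stretch $\Omega(\log n)$ [AKPW]. So under any distribution, some edge of the grid has expected stretch $\Omega(\log(1/\varepsilon))$.

**2.** Take $\mu(v_j)$ proportional to $j^{-2}$. Then $\varepsilon_{v_jv}\ge1/(2j^2)$ for every $v$, and (a) applies.

**3.** Let $\pi_1,\pi_2$ be the marginals of $\pi$, and take $\mu=\pi_2$. By (15), $\mathbb E_{\pi_1\times\pi_2}\,\varepsilon_{uv}^{-1/2}\le2$. Jensen's inequality gives
$$\tfrac12\mathbb E_\pi\ln\frac1{\varepsilon_{uv}}-I=\mathbb E_\pi\ln\frac{\varepsilon_{uv}^{-1/2}\,\pi_1(u)\pi_2(v)}{\pi(u,v)}\le\ln2.$$
By (a), $\mathbb E_T\mathbb E_\pi\operatorname{str}_T\lesssim1+I$. Some tree is at least as good as this expectation.

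**4.** Let $U$ be the set of vertices that do not yet have a tree, and let $\mu$ be uniform on $U$. Every $u\in U$ has $\varepsilon_{uv}\ge1/n$ for all $v$. Apply (d) with $\varepsilon=1/n$ and $K=2C\Lambda(1/n)$. In some tree, at least half the vertices of $U$ have stretch at most $K$ to all other vertices. Assign them to this tree, remove them from $U$, and repeat. ∎
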